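\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand\FF{\mathbb{F}}
\newcommand\KK{\mathbb{K}}
\newcommand\CC{\mathbb{C}}
\newcommand\Erw{\mathbb{E}}
\newcommand\pr{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\eul{\mathrm{e}}
\newcommand\dd{\mathrm{d}}
\newcommand\vA{\boldsymbol{A}}
\newcommand\vB{\boldsymbol{B}}
\newcommand\vy{\boldsymbol{y}}
\newcommand\vecone{\boldsymbol{1}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{The satisfiability threshold for linear equations\\ on locally tree-like hypergraphs}
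\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rank of a matrix is at most the matching number $\nu$ of its support.
We prove that if the support is \emph{any} bipartite graph of girth $g$ and the non-zero entries are drawn uniformly from $\FF_q^*$, $q\geq3$, then the expected rank is at least $(1-6/\sqrt g)\nu$.
Random signs suffice in every characteristic other than two, and nothing is assumed about degrees or expansion.
Consequently the rank formulas known for sparse random matrices hold on every sequence of hypergraphs with the same local limit, and so does the exact satisfiability threshold if small sets expand.
In characteristic zero the rank is at least $(1-4/g)\nu$ for all choices of the non-zero entries, a statement that fails in every positive characteristic.
Finally, over every field, including $\FF_2$, the rank is $\nu-o(n)$ when sparse equations are sampled from an arbitrary family with small codegrees.
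\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Consider $m$ linear equations in $n$ unknowns, each of which involves only a few of the unknowns.
When can the system be solved for every right-hand side?
One obstruction can be read off the positions of the non-zero coefficients: some $s$ of the equations may involve fewer than $s$ unknowns.
To quantify it, let $G(M)$ be the bipartite graph on the rows and columns of a matrix $M$ whose edges are the non-zero entries.
We call $G(M)$ the \emph{support} of $M$ and write $\nu(M)$ for the size of its largest matching.
Then
\begin{equation}\label{eqKoenig}
\rk(M)\leq\nu(M),
\end{equation}
with equality if the non-zero entries are algebraically independent~\cite{Edmonds}.
Over a small field there is no evident reason for equality, because the terms of a determinant can cancel.

For sparse \emph{random} supports such cancellations are known to be negligible.
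Suppose that there are about $dn/k$ equations, each on $k\geq3$ randomly chosen unknowns.
Over $\FF_2$ this is random $k$-XORSAT, whose satisfiability threshold $d_k$ was found in~\cite{DM,PS}.
Ayre, Coja-Oghlan, Gao and M\"uller~\cite{ACGM} proved that the same $d_k$ is the threshold over every finite field, and they computed the rank for larger $d$.
Their rank formula was later extended to random supports with prescribed degrees~\cite{CEGHR}.

These answers refer only to the Galton--Watson tree that describes the support locally.
The proofs need much more, since they either average over all supports or keep adding fresh random equations.
Does the threshold belong to the tree, or to the random model?
The question matters wherever the support is designed rather than sampled, as in low-density parity check codes built on a given graph of large girth.
Over the reals there are spectral arguments that pass from the tree to the rank~\cite{BLSrank,Lueck}, but they have no counterpart over a finite field.

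We show that the support need not be random.
As soon as the coefficients carry one random bit each, the absence of short cycles forces \eqref{eqKoenig} to be nearly tight.
Thus the rank is a function of the tree.
In characteristic zero even this randomness is unnecessary.

\subsection{Results}
Let $\FF$ be a field and let $\Gamma$ be a finite subgroup of $\FF^*$ with at least two elements.
The \emph{$\Gamma$-randomisation} of a matrix $M$ over $\FF$ is the random matrix $\vA$ with entries $\vA_{ij}=\gamma_{ij}M_{ij}$, where the $\gamma_{ij}\in\Gamma$ are independent and uniform.
For $\Gamma=\{\pm1\}$ this is a random signing of $M$.
For $\FF=\FF_q$ with $q\geq3$ and $\Gamma=\FF_q^*$ it fills the support of $M$ with uniformly random non-zero elements.

\begin{theorem}\label{Thm_girth}
Let $M$ be a matrix over any field whose support has girth at least $g$, and let $\vA$ be a $\Gamma$-randomisation of $M$. Then
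\[
\Erw[\rk(\vA)]\geq\Big(1-\frac6{\sqrt g}\Big)\nu(M).
\]
\end{theorem}

The bound is uniform in the field, the dimensions and the degrees.
For $\Gamma=\{\pm1\}$ and a disjoint union of $g$-cycles with unit entries the expected rank is $(1-1/g)\nu(M)$, so the error term cannot be smaller than $1/g$.

Next consider a sequence $M_n$ of $m\times n$ matrices with $m=O(n)$.
We say that it \emph{converges locally} to a random rooted graph $\cT$ if, for each $r$, the ball of radius $r$ around a uniformly random vertex of $G(M_n)$ converges in distribution to the corresponding ball of $\cT$.
Here vertices are marked as rows or columns.
In this case $\nu(M_n)/n$ tends to a number $\nu(\cT)$ that depends only on the law of $\cT$~\cite{BLSmatch}.
The field and the group $\Gamma$ may vary with $n$ in the following two statements.

\begin{corollary}\label{Cor_local}
If $M_n$ converges locally to a random tree $\cT$ and $\vA_n$ is a $\Gamma$-randomisation of $M_n$, then $\rk(\vA_n)/n\to\nu(\cT)$ in probability.
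\end{corollary}

For a Galton--Watson tree the value $\nu(\cT)$ is explicit~\cite{BLSmatch}, but the corollary applies to every limiting tree.
It also applies to random sets of columns.
Hence a regular low-density parity check code over $\FF_q$, $q\geq3$, with random edge labels has asymptotically the same rate and the same conditional entropy per symbol on the erasure channel on \emph{every} sequence of Tanner graphs of diverging girth as on the random Tanner graph with the same degrees.

Satisfiability requires the exact rank, which a few small dependent sets of rows would spoil.
Expansion rules these out.
Write $N(S)$ for the set of columns adjacent to a set $S$ of rows, and consider the following conditions for a number $\kappa>0$.
\begin{description}
\item[E1] Every set $S$ of rows satisfies $|N(S)|\geq(1+\kappa)|S|$.
\item[E2] For every non-empty set $S$ of at most $\kappa n$ rows, some column is adjacent to exactly one row of $S$.
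\end{description}
As usual, `w.h.p.' means with probability tending to one as $n\to\infty$.

\begin{theorem}\label{Thm_full}
Suppose that $M_n$ converges locally to a random tree and satisfies {\bf E1} and {\bf E2} for a fixed $\kappa>0$.
Then a $\Gamma$-randomisation of $M_n$ has full row rank w.h.p.
\end{theorem}

Condition {\bf E1} is Hall's condition with some slack, and Hall's condition is necessary by \eqref{eqKoenig}.
We now specialise to the setting of~\cite{ACGM}.
For $k\geq3$ and $d>0$ let $\cT_{d,k}$ be the local limit of the random matrix with $\mathrm{Po}(dn/k)$ rows, each supported on $k$ uniformly random columns.
Let $\rho$ be the largest solution of $\rho=1-\exp(-d\rho^{k-1})$ in $[0,1]$ and set
\[
\psi_k(d)=\rho-d\rho^{k-1}+(1-1/k)d\rho^k,\qquad d_k=\inf\{d>0:\psi_k(d)<0\}.
\]

\begin{theorem}\label{Thm_SAT}
Let $k\geq3$, let $q\geq3$ be a prime power, and let $M_n$ be any sequence of matrices over $\FF_q$ with $k$ non-zero entries per row that converges locally to $\cT_{d,k}$.
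Assume that for a fixed $\kappa>0$ every non-empty set $S$ of at most $\kappa n$ rows satisfies $|N(S)|>k|S|/2$.
Let $\vA_n$ be the $\FF_q^*$-randomisation of $M_n$ and let $\vy\in\FF_q^m$ be uniform and independent of $\vA_n$. Then
\[
\lim_{n\to\infty}\pr[\exists x\in\FF_q^n:\vA_nx=\vy]=\begin{cases}1&\mbox{if }d<d_k,\\0&\mbox{if }d>d_k.\end{cases}
\]
Moreover, for $d>d_k$ we have $\rk(\vA_n)/n\to d/k+\psi_k(d)$ in probability.
\end{theorem}

Is the randomness of the coefficients needed? The answer depends on the characteristic.

\begin{theorem}\label{Thm_zero}
Let $M$ be any matrix over a field of characteristic zero whose support has girth at least $g$. Then
\[
\rk(M)\geq\Big(1-\frac4g\Big)\nu(M).
\]
\end{theorem}

Disjoint singular $g$-cycles have rank $(1-2/g)\nu(M)$, so the error term is optimal up to a factor of two.
Since the entries are arbitrary, Corollary~\ref{Cor_local} holds in characteristic zero without any randomisation.
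In positive characteristic two known constructions combine to give the opposite behaviour.

\begin{proposition}\label{Prop_counter}
For every prime $p$, every $g$ and every $\eps>0$ there is a square $\{0,1\}$-matrix $M$ whose support has girth at least $g$ and a perfect matching, and whose rank over $\FF_p$ is at most $\eps\nu(M)$.
\end{proposition}

Thus Theorem~\ref{Thm_girth} is false for $\Gamma=\{1\}$, and over $\FF_2$ the randomness has to come from the support.
Our last theorem shows that it is enough for each \emph{pair} of unknowns to be unlikely to occur in a common equation.

\begin{theorem}\label{Thm_host}
Fix $k$. Let $\vA$ be an $m\times n$ matrix over any field, $m=O(n)$, whose rows are independent, finitely supported random vectors with at most $k$ non-zero entries. Assume that
\begin{equation}\label{eqcodegree}
\max_{j\neq j'}\sum_{i=1}^m\pr[\vA_{ij}\vA_{ij'}\neq0]=o(1).
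\end{equation}
Then $\rk(\vA)=\nu(\vA)-o(n)$ w.h.p.
Over a fixed finite field this holds simultaneously for all matrices with the same support as $\vA$.
\end{theorem}

For example, take any list of $k$-variable equations in which every unknown occurs $\Delta$ times and every pair of unknowns occurs $o(\Delta)$ times, such as the equations $x_a+x_b+x_c$ on the blocks of a Steiner triple system.
If we sample $\lfloor dn/k\rfloor$ of them, then \eqref{eqcodegree} holds and the local limit is $\cT_{d,k}$.
So $d_k$ is the threshold up to which all but $o(n)$ of the sampled equations are independent, whatever the list and the field.
Over a fixed finite field this remains true if an adversary chooses the non-zero coefficients after seeing the sample.

One case is not settled here.
The degrees in Proposition~\ref{Prop_counter} grow with $g$, and we do not know whether Corollary~\ref{Cor_local} holds for deterministic matrices of bounded degree in positive characteristic.

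\subsection{Related work}
The thresholds in~\cite{DM,PS} were obtained by second moment calculations.
The proof in~\cite{ACGM} instead combines the Aizenman--Sims--Starr scheme with pinning, a device from~\cite{Montanari}.
This approach led to the rank formula of~\cite{CEGHR}, which confirmed a conjecture of Lelarge~\cite{Lelarge} that the matching bound is tight for random supports with prescribed degrees, and to a criterion for full rank in that model~\cite{CGHLMR}.
Recent work treats the rank of the $k$-XORSAT matrix above the threshold~\cite{CR}, uniquely extendable constraints~\cite{GM1} and equations over rings~\cite{GM2}.
In all of these papers the support is drawn from a specific mean-field model.
We take the notions of frozen variables and proper relations from~\cite{ACGM,CEGHR}, and we use the main theorem of~\cite{ACGM} to evaluate $\nu(\cT_{d,k})$.

For integer matrices with bounded entries and degrees, the normalised rank over $\mathbb Q$ is continuous under local convergence.
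This goes back to L\"uck~\cite{Lueck}; see~\cite{BLSrank} for sparse random graphs.
The analogue in positive characteristic is a well-known problem, surveyed in~\cite{Jaikin}.
Corollary~\ref{Cor_local} proves a version of it for trees and random coefficients.

Theorem~\ref{Thm_zero} is close to the rank bounds for design matrices~\cite{BDWY,DSW}, which also allow arbitrary entries and are proved by matrix scaling.
Those bounds limit the intersections of pairs of columns, and for regular square matrices of girth six they give about half of the full rank.
To exploit larger girth we use a different scaling, given by the stationarity equations of the Bethe permanent~\cite{Vontobel}.

Replacing entries by indeterminates one at a time is a standard idea in matrix completion~\cite{Geelen}.
That a gauge symmetry confines a Fourier spectrum to long paths, and hence causes sensitivity to noise, is the idea behind Chatterjee's proof of disorder chaos in the Edwards--Anderson model~\cite{Chatterjee}.
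The proof of Theorem~\ref{Thm_girth} sets this sensitivity against a stability property of the rank.

\subsection{Preliminaries and notation}
We write $A_i$ for row $i$ of a matrix $A$, $\supp(A_i)$ for the set of columns where it is non-zero, and $A^{-i}$ for the matrix without this row.
Column $j$ is \emph{frozen} in a matrix $B$ if $x_j=0$ for all $x\in\ker(B)$.
Equivalently, the unit vector $e_j$ lies in the row space of $B$; equivalently, column $j$ is not in the span of the other columns.
To \emph{pin} column $j$ is to append the row $e_j$.
A vector $a$ is a \emph{proper relation} of $B$ if it lies in the row space of $B$ and $\supp(a)$ contains a column that is not frozen.

Given $A$ over $\FF$, let $\KK=\FF(X_{ij}:i,j)$ be the field of rational functions in independent indeterminates.
The \emph{generic version} of row $i$ is $\hat A_i=(X_{ij}A_{ij})_j$.
Ranks do not change under field extensions, so we work over $\KK$ whenever generic rows are present.
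If all rows are generic, then the rank equals $\nu(A)$~\cite{Edmonds}.

Finally, $c_g(M)$ denotes the number of rows that lie on a cycle of length less than $g$ in $G(M)$.
If $M_n$ converges locally to a tree, then $c_g(M_n)=o(n)$ for every fixed $g$.

\section{The proof strategy}

\subsection{Doing without fresh equations}
The known proofs compare a random system with a slightly larger one.
They rest on the fact that the unknowns of a new random equation are scattered at random, and are therefore nearly uncorrelated in a random solution of the old equations.
With a given support there is no larger system to compare to.
Worse, once an equation is removed, its unknowns might still be tied together through distant parts of the system.
By Proposition~\ref{Prop_counter}, large girth alone does not prevent this.

We therefore keep the support fixed and change the field instead, by making the rows generic one at a time.
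In the end the rank equals $\nu$, and we only need to count the steps at which it goes up.

\subsection{From the rank to proper relations}
For $t\in[0,1]$ obtain $A(t)$ from $A$ by making each row generic with probability $t$, independently.

\begin{lemma}\label{Lemma_interpolation}
For every matrix $A$ with $m$ rows,
\[
\nu(A)-\rk(A)=\int_0^1\sum_{i=1}^m\pr\big[A_i\mbox{ is a proper relation of }A(t)^{-i}\big]\,\dd t.
\]
\end{lemma}

The proof is in Section~\ref{Sec_interpolation}.
Deleting a few random rows hardly changes either $\nu$ or the rank, and it gives us a parameter to average over.
So let $A(s,t)$ be obtained from $A(t)$ by deleting each row independently with probability $1-\eul^{-s}$.
At most $sm$ rows are deleted in expectation.
Applying Lemma~\ref{Lemma_interpolation} to the remaining rows, we obtain
\begin{equation}\label{eqinterpolation}
\nu(A)-\rk(A)\leq sm+\int_0^1\sum_{i=1}^m\pr\big[A_i\mbox{ is a proper relation of }A(s,t)^{-i}\big]\,\dd t\qquad(s\geq0).
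\end{equation}

\subsubsection{Random coefficients}
Being a proper relation is invariant under rescaling rows and columns.
It can therefore depend on the factors $\gamma_{ij}$ only through their products around cycles.
If all cycles are long, resampling a small share of the rows makes the event forget its past.
On the other hand, the event is the difference of two events that are monotone under adding rows, so for most $s$ it is stable under such resampling.
Only an unlikely event can have both properties.
Section~\ref{Sec_noise} makes this precise.

\begin{proposition}\label{Prop_noise}
Let $\vA$ be a $\Gamma$-randomisation of a matrix whose support has girth at least $g\geq4$.
Then for every row $i$ and every $t\in[0,1]$,
\[
\int_0^\infty\pr\big[\vA_i\mbox{ is a proper relation of }\vA(s,t)^{-i}\big]\,\dd s\leq\frac{13}{g-2}.
\]
\end{proposition}

\subsubsection{Random supports}
For Theorem~\ref{Thm_host} we prove a deterministic statement.
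If the rank falls short of $\nu$, then some rows of the matrix can be partly guessed from the others.
For disjoint sets $H,R$ of rows and a set $\Pi$ of columns, let $A[H,R,\Pi]$ be obtained from $A$ by deleting the rows in $H$, making the rows in $R$ generic and pinning the columns in $\Pi$.
Say that a set $\cL$ of pairs of columns \emph{catches} a row if the support of the row contains a pair from $\cL$.

\begin{proposition}\label{Prop_predict}
For all $k\geq2$ and $0<\eps\leq1$ there are $K,\eta>0$ and a rule that assigns to every matrix $B$ a set $\cL(B)$ of pairs of columns, with the following property.
Suppose that $A$ has at most $N$ rows, at most $N$ columns and at most $k$ non-zero entries per row, and that $\nu(A)-\rk(A)\geq\eps N$.
Then there are $H,R,\Pi$ such that $\cL(A[H,R,\Pi])$ has at most $KN$ elements and catches at least $\eta N$ of the rows in $H$.
\end{proposition}

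The proof is in Section~\ref{Sec_predict}.

\subsection{Full rank}
With random coefficients, a dependency among many rows is likely to come with many frozen columns.
Deleting a few random columns would then lower the rank at a linear rate, whereas under {\bf E1} it barely lowers the matching number.
In Section~\ref{Sec_full} we turn this into the following bound, in which $b_L(j)$ is the number of columns within distance $4L$ of column $j$.

\begin{proposition}\label{Prop_full}
Let $M$ be an $m\times n$ matrix that satisfies {\bf E1} and {\bf E2}, and let $\vA$ be a $\Gamma$-randomisation of $M$.
Then for all $0<\eps<1$, $L\geq1$ and $g\geq4$,
\[
\pr[\rk(\vA)<m]\leq\frac2\kappa\bigg[(1+\kappa)^{-L}+\frac1n\sum_{j=1}^n\min\{1,\eps b_L(j)\}+\frac{c_g(M)+6m/\sqrt g}{\eps n}\bigg].
\]
\end{proposition}

\subsection{Characteristic zero}
Over $\CC$ we rescale the matrix so that no vector of the kernel can put much of its Euclidean norm on one coordinate.
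This yields the next statement, proved in Section~\ref{Sec_zero}.

\begin{proposition}\label{Prop_zero}
Let $A$ be a complex $n\times n$ matrix whose support has girth at least $g$ and has a perfect matching.
If every edge of the support lies in a perfect matching, then $\nul(A)\leq n/\lceil g/4\rceil$.
\end{proposition}

\subsection{Deducing the theorems}

\begin{proof}[Proof of Theorem~\ref{Thm_girth}]
The claim is trivial for $g\leq36$, so let $g>36$.
By keeping only the rows of a maximum matching we may assume that $m=\nu(M)$.
Take expectations in \eqref{eqinterpolation} and average over $s\in[0,\sigma]$.
Proposition~\ref{Prop_noise} gives
\[
\nu(M)-\Erw[\rk(\vA)]\leq m\Big(\frac\sigma2+\frac{13}{(g-2)\sigma}\Big).
\]
For $\sigma=\sqrt{26/(g-2)}$ the right-hand side equals $m\sigma\leq6m/\sqrt g$.
\end{proof}

Removing the $c_g(M)$ rows that lie on short cycles leaves a support of girth at least $g$.
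Hence for every matrix $M$ with $m$ rows and every $g$,
\begin{equation}\label{eqshort}
\Erw[\nu(M)-\rk(\vA)]\leq c_g(M)+6m/\sqrt g.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{Cor_local}]
By \eqref{eqshort} the non-negative random variable $\nu(M_n)-\rk(\vA_n)$ has mean $o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_full}]
Local convergence implies that $b_L(j)$ is tight for a uniformly random column $j$.
In Proposition~\ref{Prop_full} let first $n\to\infty$, then $g\to\infty$, then $\eps\to0$ and finally $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_SAT}]
By \cite[Theorem~1.1 and Corollary~1.2]{ACGM}, the random matrix that defines $\cT_{d,k}$, filled with uniform elements of $\FF_q^*$, has rank $(d/k+o(1))n$ w.h.p.\ if $d<d_k$.
If $d>d_k$, it has rank $(d/k+\psi_k(d)+o(1))n$ w.h.p., and $\psi_k(d)<0$.
Applying Corollary~\ref{Cor_local} to this matrix, conditionally on its support, we find
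\begin{equation}\label{eqnu}
\nu(\cT_{d,k})=d/k\quad\mbox{for }d<d_k,\qquad\nu(\cT_{d,k})=d/k+\psi_k(d)\quad\mbox{for }d>d_k.
\end{equation}
Now let $d>d_k$.
Corollary~\ref{Cor_local} yields the asserted rank of $\vA_n$.
Since $m/n\to d/k$, the probability $\Erw[q^{\rk(\vA_n)-m}]$ that the system has a solution tends to zero.

For $d<d_k$ we verify the hypotheses of Theorem~\ref{Thm_full}.
A set $S$ of rows with $|N(S)|>k|S|/2$ has a column adjacent to exactly one of its rows, and $k/2\geq3/2$.
This gives {\bf E2}, as well as {\bf E1} for sets of at most $\kappa n$ rows.
It remains to show that larger sets satisfy $|N(S)|\geq|S|+cn$ for some fixed $c>0$.

If not, then along a subsequence there are sets $S$ with $|S|>\kappa n$ and $|N(S)|\leq|S|+o(n)$.
Looking at a subset of $\lfloor\kappa n\rfloor$ rows shows that $|N(S)|=\Omega(n)$.
Choose $d<d'<d_k$ and add $\lfloor(d'-d)n/k\rfloor$ rows with independent uniformly random supports of size $k$.
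The enlarged matrix converges locally, in probability, to $\cT_{d',k}$.
By \eqref{eqnu} it has a matching that covers all but $o(n)$ rows w.h.p.
However, w.h.p.\ $\Omega(n)$ of the new rows are supported inside $N(S)$.
Together with $S$ they form a set of rows that exceeds its neighbourhood by $\Omega(n)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_zero}]
The entries generate a field that embeds into $\CC$, so we may assume that $M$ is complex.
Pass to the square submatrix spanned by a maximum matching, and put the matching on the diagonal.
Ordering the strong components of the digraph of the off-diagonal entries makes the matrix block triangular.
Within a diagonal block every off-diagonal non-zero entry lies on a directed cycle, and thus in a perfect matching of the block.
The rank is at least the sum of the ranks of the diagonal blocks, to each of which Proposition~\ref{Prop_zero} applies.
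\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_host}]
We may assume that $k\geq2$.
Let $N=\max\{m,n\}$, fix $0<\eps\leq1$ and take $K,\eta$ from Proposition~\ref{Prop_predict}.
Fix $H,R,\Pi$ and condition on the rows outside $H$.
This determines $\cL=\cL(\vA[H,R,\Pi])$.
If $|\cL|\leq KN$, then by \eqref{eqcodegree} the number of rows in $H$ that $\cL$ catches is a sum of independent indicators whose mean $\mu$ is $o(N)$, uniformly in all the choices.
It reaches $\eta N$ with probability at most $(\eul\mu/(\eta N))^{\eta N}=\eul^{-\omega(N)}$.
There are at most $8^N$ triples $H,R,\Pi$, so $\nu(\vA)-\rk(\vA)<\eps N$ w.h.p.

Over $\FF_q$ we condition only on the supports of the rows outside $H$, and extend the union bound over the at most $q^{kN}$ ways to fill them.
Whether a row of $H$ is caught depends only on its support, so the same estimate covers all matrices with the support of $\vA$.
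\end{proof}

Proposition~\ref{Prop_counter} is proved in Appendix~\ref{Sec_counter}.

\subsection{Proof of Lemma~\ref{Lemma_interpolation}}\label{Sec_interpolation}
Let $B=A(t)^{-i}$.
The indeterminates $X_{ij}$ of row $i$ do not occur in $B$, so $\ker(B)$ has a basis that does not involve them.
The row $\hat A_i$ is orthogonal to such a basis vector $x$ if and only if $x_j=0$ for all $j\in\supp(A_i)$.
Hence $\hat A_i$ lies in the row space of $B$ if and only if all columns in $\supp(A_i)$ are frozen, and in that case $A_i$ lies in the row space as well.
Therefore
\[
\rk\binom{B}{\hat A_i}-\rk\binom{B}{A_i}=\vecone\{A_i\mbox{ is a proper relation of }B\}.
\]
Summing the expectations over $i$ gives the derivative of the polynomial $t\mapsto\Erw[\rk(A(t))]$.
This polynomial takes the values $\rk(A)$ at $t=0$ and $\nu(A)$ at $t=1$.\qed

\section{Proof of Proposition~\ref{Prop_noise}}\label{Sec_noise}

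Fix $i$, $s$ and $t$.
Let $E$ be the edge set of the support and let $\gamma=(\gamma_e)_{e\in E}\in\Gamma^E$ be the random factors.
Let $\omega$ record which rows other than $i$ are deleted and which are made generic; it is independent of $\gamma$.
Put $\vB=\vA(s,t)^{-i}$ and
\[
h_\omega(\gamma)=\vecone\{\vA_i\mbox{ is a proper relation of }\vB\},\qquad p_\omega=\Erw[h_\omega(\gamma)\mid\omega],\qquad p(s)=\Erw[p_\omega].
\]
We have to bound the integral of $p(s)$.

Set $\delta=2/(g-2)$.
Let $D$ be a random set of rows that contains each row other than $i$ independently with probability $1-\eul^{-\delta}$.
Obtain $\gamma'$ from $\gamma$ by resampling the factors in the rows of $D$.
We bound the probability that $h_\omega(\gamma)\neq h_\omega(\gamma')$ from below and from above.

\begin{claim}\label{Claim_half}
For every $\omega$ we have $p_\omega\leq1/2$.
\end{claim}
\begin{proof}
Condition on all factors outside row $i$, which determines $\vB$.
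If all columns in $\supp(\vA_i)$ are frozen, then $h_\omega=0$.
Otherwise choose $x\in\ker(\vB)$ and $j\in\supp(\vA_i)$ with $x_j\neq0$.
If $\vA_i$ lies in the row space of $\vB$, then $\sum_l\gamma_{il}M_{il}x_l=0$.
Given the other factors of row $i$, at most one of the $|\Gamma|\geq2$ values of $\gamma_{ij}$ satisfies this equation.
\end{proof}

\begin{claim}\label{Claim_sensitive}
We have $\pr[h_\omega(\gamma)\neq h_\omega(\gamma')]\geq(1-1/\eul)p(s)$.
\end{claim}
\begin{proof}
Fix $\omega$ and expand $h_\omega=\sum_\chi\hat h(\chi)\chi$ in the complex characters $\chi=(\chi_e)_{e\in E}$ of the abelian group $\Gamma^E$.
The \emph{support} of $\chi$ is the set of edges $e$ for which $\chi_e$ is non-trivial.

Let $v$ be a vertex of $G(M)$ and let $a\in\Gamma$.
Multiplying $\gamma_e$ by $a$ for all edges $e$ at $v$ rescales one row or one column of $\vA$, and does the same to the generic rows.
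This does not change $h_\omega$.
Hence $\hat h(\chi)\neq0$ implies that $\prod_{e\ni v}\chi_e$ is trivial for every $v$.
In particular, no vertex meets exactly one edge of the support of $\chi$.
If $\chi$ is non-trivial, its support therefore contains a cycle.
So the number $r(\chi)$ of rows other than $i$ that meet the support is at least $g/2-1=1/\delta$.

We have $\Erw[\chi(\gamma)\overline{\chi(\gamma')}]=\eul^{-\delta r(\chi)}$ and $\Erw[\chi(\gamma)\overline{\chi'(\gamma')}]=0$ for $\chi'\neq\chi$.
Since $h_\omega$ takes values in $\{0,1\}$, Parseval's identity yields
\[
\pr[h_\omega(\gamma)\neq h_\omega(\gamma')\mid\omega]=2\sum_{\chi}|\hat h(\chi)|^2\big(1-\eul^{-\delta r(\chi)}\big)\geq2(1-1/\eul)\,p_\omega(1-p_\omega).
\]
Now apply Claim~\ref{Claim_half} and average over $\omega$.
\end{proof}

For a matrix $B$ define
\[
U(B)=\vecone\{\vA_i\mbox{ lies in the row space of }B\},\qquad V(B)=\vecone\{\mbox{all of }\supp(\vA_i)\mbox{ is frozen in }B\}.
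\]
Then $h_\omega(\gamma)=U(\vB)-V(\vB)$, and neither $U$ nor $V$ decreases when rows are added to $B$.
Consequently $w(s)=\Erw[U(\vB)+V(\vB)]$ is a non-increasing function of $s$ with values in $[0,2]$.

\begin{claim}\label{Claim_stable}
We have $\pr[h_\omega(\gamma)\neq h_\omega(\gamma')]\leq2(w(s)-w(s+\delta))$.
\end{claim}
\begin{proof}
Let $\vB'$ be the matrix built from $\omega$ and $\gamma'$.
Deleting the rows in $D$ from $\vB$ or from $\vB'$ gives the same matrix $\vB''$, and $(\vA_i,\vB'')$ is distributed as $(\vA_i,\vA(s+\delta,t)^{-i})$.
If $h_\omega(\gamma)\neq h_\omega(\gamma')$, then the pair $(U,V)$ takes a different value at $\vB''$ than at one of $\vB,\vB'$.
By monotonicity, $U+V$ is then larger by at least one at that matrix than at $\vB''$.
For each of $\vB,\vB'$ this has probability at most $w(s)-w(s+\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_noise}]
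Since $0\leq w\leq2$, we have $\int_0^\infty(w(s)-w(s+\delta))\,\dd s\leq2\delta$.
Claims~\ref{Claim_sensitive} and~\ref{Claim_stable} therefore give
\[
\int_0^\infty p(s)\,\dd s\leq\frac{4\delta}{1-1/\eul}\leq\frac{13}{g-2}.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{Prop_predict}}\label{Sec_predict}

For a matrix $B$ and a set $S$ of columns, let $\cl_B(S)$ be the set of columns that are frozen after pinning $S$.
Thus $j\in\cl_B(S)$ if and only if the functional $x\mapsto x_j$ on $\ker(B)$ is a linear combination of the functionals $x\mapsto x_l$, $l\in S$.
Set
\[
\theta=\eps/4,\qquad\delta=\frac{\eps^2}{64k2^k},\qquad\lambda=1-\eul^{-\delta},\qquad K=\frac{64}{\eps^2\theta\lambda^k},\qquad\eta=\eps^2/16.
\]
Let $Z$ contain each column independently with probability $\lambda$, and write $\pr_Z$ for probability with respect to $Z$ alone.
We define $\cL(B)$ to be the set of pairs $\{j,j'\}$ of distinct columns that satisfy, in one of the two orders,
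\[
\pr_Z\big[j\notin\cl_B(Z),\ j\in\cl_B(Z\cup\{j'\})\big]\geq\lambda^k/2.
\]

We choose $H,R,\Pi$ at random.
Draw $s\in[0,\theta]$ and $t\in[0,1]$ uniformly and independently.
Put each row into $H$ with probability $\theta$, and put each remaining row into $R$ with probability $t$.
Give each column an exponential clock of rate one, and let $\Pi_u$ be the set of columns whose clock has rung by time $u$.
Write $\vB_u=A[H,R,\Pi_u]$ and $\vB=\vB_s$.
Given $s$, $t$ and $\vB$, pinning $Z$ in $\vB$ produces a matrix whose kernel is distributed as that of $\vB_{s+\delta}$.

\begin{claim}\label{Claim_many}
The expected number of $i\in H$ such that $A_i$ is a proper relation of $\vB$ is at least $\eps^2N/8$.
\end{claim}
\begin{proof}
Deleting $H$ and pinning $\Pi_s$ lowers $\nu$ by at most $|H|$ and raises the rank by at most $|\Pi_s|$.
So after these operations the expected value of $\nu-\rk$ is at least $\eps N-2\theta N=\eps N/2$.
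Apply Lemma~\ref{Lemma_interpolation} to the resulting matrix.
A pin is never a proper relation, and making it generic does not change the row space.
Moreover, the law of $\vB^{-i}$ given $i\notin H$ is the law of $\vB$ given $i\in H$.
Therefore
\[
\sum_i\pr[A_i\mbox{ is a proper relation of }\vB\mid i\in H]\geq\eps N/2.
\]
Multiplying by $\pr[i\in H]=\theta$ gives the claim.
\end{proof}

Call a row $i\in H$ \emph{unstable} if there are $j\in\supp(A_i)$ and $S\subseteq\supp(A_i)$ with
\[
j\notin\cl_{\vB}(S)\qquad\mbox{and}\qquad\pr_Z[j\in\cl_{\vB}(S\cup Z)]>1/2.
\]

\begin{claim}\label{Claim_unstable}
The expected number of unstable rows is at most $\eps^2N/32$.
\end{claim}
\begin{proof}
Fix $i,j,S$ and condition on $H$, $R$ and the clocks.
The event $j\in\cl_{\vB_u}(S)$ is monotone in $u$.
Hence the probability over $s$ that it fails at $u=s$ and holds at $u=s+\delta$ is at most $\delta/\theta$.
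By Markov's inequality, given $i\in H$, the pair $j,S$ makes $i$ unstable with probability at most $2\delta/\theta$.
There are at most $k2^k$ such pairs and $\pr[i\in H]=\theta$.
The expectation is thus at most $2k2^k\delta N=\eps^2N/32$.
\end{proof}

\begin{claim}\label{Claim_caught}
If $i\in H$ is not unstable and $A_i$ is a proper relation of $\vB$, then $\cL(\vB)$ catches row $i$.
\end{claim}
\begin{proof}
The functionals $x\mapsto x_j$ on $\ker(\vB)$, for the non-frozen $j\in\supp(A_i)$, are non-zero and linearly dependent.
A minimal dependent subfamily has an index set $Q$ with $|Q|\geq2$.
Choose distinct $j,j'\in Q$ and let $S=Q\setminus\{j,j'\}$.
Then $j\notin\cl_{\vB}(S)$ and $j\in\cl_{\vB}(S\cup\{j'\})$.

We have $S\subseteq Z$ with probability at least $\lambda^k$, and given this event $Z$ is distributed as $S\cup Z$.
On this event $j\in\cl_{\vB}(Z\cup\{j'\})$.
Since $i$ is not unstable, $j\notin\cl_{\vB}(Z)$ with conditional probability at least $1/2$.
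Hence $\{j,j'\}\in\cL(\vB)$.
\end{proof}

\begin{claim}\label{Claim_list}
We have $\pr[|\cL(\vB)|>KN]\leq\eps^2/32$.
\end{claim}
\begin{proof}
Condition on $H$ and $R$, and let $F(u)\in[0,N]$ be the expected number of frozen columns of $\vB_u$.
Each unpinned column gets pinned at rate one, so
\[
F'(u)=\sum_{j,j'}\pr\big[j\notin\cl_{\vB_u}(\emptyset),\ j\in\cl_{\vB_u}(\{j'\})\big].
\]
By the definition of $\cL$ we have $\Erw[|\cL(\vB)|\mid s]\leq2\lambda^{-k}F'(s+\delta)$.
Averaging over $s\in[0,\theta]$ gives $\Erw|\cL(\vB)|\leq2N/(\theta\lambda^k)$, and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_predict}]
Count the rows of $H$ that $\cL(\vB)$ catches, but count zero if $|\cL(\vB)|>KN$.
By Claims~\ref{Claim_many}--\ref{Claim_list} the mean of this count is at least $(1/8-1/32-1/32)\eps^2N=\eta N$.
Some outcome attains at least the mean.
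\end{proof}

\section{Proof of Proposition~\ref{Prop_full}}\label{Sec_full}

Let $\Phi$ be the number of frozen columns of $\vA$.

\begin{lemma}\label{Lemma_frozen}
We have $\Erw[\Phi]\geq\frac12\kappa n\,\pr[\rk(\vA)<m]$.
\end{lemma}
\begin{proof}
Let $\mathcal E_j$ be the event that some vector $y$ is orthogonal to all columns of $\vA$ other than column $j$ and has $y_i\neq0$ for a row $i$ adjacent to $j$.
This event, and a choice of $y$ and $i$, are determined by the other columns.
Given all factors but $\gamma_{ij}$, at most one value of $\gamma_{ij}$ makes $y$ orthogonal to column $j$ as well.
For any other value, column $j$ is not in the span of the other columns and is thus frozen.
Hence $\Erw[\Phi]\geq\frac12\sum_j\pr[\mathcal E_j]$.

If $\rk(\vA)<m$, then there is $y\neq0$ with $y^{\mathsf T}\vA=0$.
No column is adjacent to exactly one row of $S=\supp(y)$.
So $|S|>\kappa n$ by {\bf E2}, and $|N(S)|\geq\kappa n$ by {\bf E1}.
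The event $\mathcal E_j$ occurs for every $j\in N(S)$.
\end{proof}

Let $T$ contain each column with probability $\eps$, independently of everything else.
Write $M-T$ and $\vA-T$ for the matrices without these columns.

\begin{lemma}\label{Lemma_matching}
We have $\Erw[m-\nu(M-T)]\leq\eps n(1+\kappa)^{-L}+\eps\sum_{j}\min\{1,\eps b_L(j)\}$.
\end{lemma}
\begin{proof}
By {\bf E1} and Hall's theorem there is a matching that covers all rows; fix one.
An \emph{escape path} from a column $j$ is an alternating path that leaves $j$ along its matching edge and ends at an unmatched column.
An unmatched column has an escape path of length zero.
Let $C_\ell$ be the set of columns that have no escape path of length at most $2\ell$.

Every neighbour of a row that is matched into $C_{\ell+1}$ belongs to $C_\ell$.
So {\bf E1} gives $(1+\kappa)|C_{\ell+1}|\leq|C_\ell|$, and hence $|C_L|\leq(1+\kappa)^{-L}n$.

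Call $j\in T$ \emph{good} if $j\notin C_L$ and no other column of $T$ lies within distance $4L$ of $j$.
Choose an escape path of length at most $2L$ for each good column.
These paths are disjoint and contain no further column of $T$.
Switching the matching along them leaves all rows covered and all good columns unmatched.
Hence $m-\nu(M-T)$ is at most the number of columns of $T$ that are not good, whose expectation obeys the asserted bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_full}]
Deleting a frozen column lowers the rank by one and leaves the other frozen columns frozen.
Therefore $\eps\Erw[\Phi]\leq\Erw[m-\rk(\vA-T)]$.
Deleting columns creates no cycles, so \eqref{eqshort}, applied conditionally on $T$, yields
\[
\eps\Erw[\Phi]\leq\Erw[m-\nu(M-T)]+c_g(M)+6m/\sqrt g.
\]
Combine this with Lemmas~\ref{Lemma_frozen} and~\ref{Lemma_matching}.
\end{proof}

\section{Proof of Proposition~\ref{Prop_zero}}\label{Sec_zero}

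Let $E$ be the edge set of $G(A)$ and write $A_e$ for the entry at $e\in E$.
Fix $0<\delta<1$.

\begin{lemma}\label{Lemma_scaling}
The rows and columns of $A$ can be multiplied by positive numbers so that $|A_e|^2=z_e(1-z_e)$ for all $e\in E$, where $z_e>0$ and $\sum_{e\ni v}z_e=1-\delta$ for every vertex $v$.
\end{lemma}
\begin{proof}
Consider the polytope of all $z\in[0,\infty)^E$ whose sum at every vertex is $1-\delta$.
It contains a strictly positive point, namely $1-\delta$ times the average of the perfect matchings.
Let $z$ maximise
\[
\sum_{e\in E}\big(z_e\ln|A_e|^2-z_e\ln z_e+(1-z_e)\ln(1-z_e)\big)
\]
over the polytope.
The function $-u\ln u$ has infinite slope at $0$, while the other terms have bounded slope on $[0,1-\delta]$.
So if some $z_e$ vanished, a small step towards the strictly positive point would increase the sum.
Thus $z$ is strictly positive, and there are Lagrange multipliers $\xi_i,\zeta_j$ with
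\[
\ln|A_e|^2-\ln z_e-\ln(1-z_e)=\xi_i+\zeta_j\qquad\mbox{for }e=(i,j)\in E.
\]
Multiply row $i$ by $\eul^{-\xi_i/2}$ and column $j$ by $\eul^{-\zeta_j/2}$.
\end{proof}

Scaling does not affect the nullity, so assume that $A$ has this form.
Let $L=\lceil g/4\rceil$.

\begin{lemma}\label{Lemma_spread}
For every column $j_0$ and every $x\in\ker(A)$ we have $|x_{j_0}|\leq(L^{-1/2}+\sqrt\delta)\|x\|_2$.
\end{lemma}
\begin{proof}
Since $4(L-1)<g$, every column at distance at most $2(L-1)$ from $j_0$ is reached by exactly one non-backtracking path of length at most $2(L-1)$.
For $0\leq\ell<L$ let $V_\ell$ be the set of columns at distance $2\ell$.
For $j\in V_\ell$ with $\ell\geq1$ let $z(j)=z_e$, where $e$ is the last edge of the path to $j$, and let $z(j_0)=0$.

Consider the following non-backtracking walk from $j_0$.
Having arrived at a vertex through an edge $e$, it leaves through another edge $f$ with probability $z_f/(1-z_e)$ and dies with the remaining probability $\delta/(1-z_e)$.
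At the start we use $z_e=0$.
Let $\beta_j$ be the probability that the walk visits $j\in V_\ell$ at step $2\ell$.

Define $\alpha_{j_0}=1$.
If the path to $j'\in V_{\ell+1}$ leaves $j\in V_\ell$ through the edge $f$ and enters $j'$ through the edge $f'$, define
\[
\alpha_{j'}=-\alpha_j\,\frac{z_f}{1-z(j)}\,\frac{A_{f'}}{A_f}.
\]
We claim that
\begin{equation}\label{eqalpha}
|\alpha_j|^2=\beta_j(1-z(j)).
\end{equation}
This holds for $j_0$, and if it holds for $j$, then Lemma~\ref{Lemma_scaling} gives
\[
|\alpha_{j'}|^2=\beta_j\,\frac{z_f^2}{1-z(j)}\,\frac{z_{f'}(1-z_{f'})}{z_f(1-z_f)}
=\beta_j\,\frac{z_f}{1-z(j)}\,\frac{z_{f'}}{1-z_f}\,(1-z_{f'})=\beta_{j'}(1-z(j')).
\]

Let $j\in V_\ell$ with $\ell<L-1$.
Split $\alpha_jx_j$ into the share $\delta/(1-z(j))$ and the shares $z_f/(1-z(j))$, one for each edge $f$ that leads away from $j_0$; these add up to one.
In the share of $f$, use the equation of the row of $f$ to express $x_j$ through the other unknowns of that row.
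Summing over $j\in V_\ell$ gives
\[
\sum_{j\in V_\ell}\alpha_jx_j=\sum_{j\in V_\ell}\frac{\delta\alpha_j}{1-z(j)}x_j+\sum_{j'\in V_{\ell+1}}\alpha_{j'}x_{j'}.
\]
By induction, for every $0\leq\ell<L$,
\begin{equation}\label{eqlevels}
x_{j_0}=\sum_{j\in V_\ell}\alpha_jx_j+\sum_{j\in V_0\cup\dots\cup V_{\ell-1}}\frac{\delta\alpha_j}{1-z(j)}x_j.
\end{equation}

By \eqref{eqalpha}, the coefficient vector of the first sum has squared norm at most $\sum_{j\in V_\ell}\beta_j\leq1$.
The coefficient vector of the second sum has squared norm $\delta\sum_j\beta_j\delta/(1-z(j))\leq\delta$, because $\beta_j\delta/(1-z(j))$ is the probability that the walk dies at $j$.
Now average \eqref{eqlevels} over $\ell$.
The sets $V_\ell$ are disjoint, so the averaged coefficient vector of the first sum has norm at most $L^{-1/2}$.
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_zero}]
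Let $P$ be the orthogonal projection onto the kernel of the scaled matrix.
Then $P_{jj}$ is the maximum of $|x_j|^2$ over the vectors $x$ in the kernel with $\|x\|_2\leq1$.
By Lemma~\ref{Lemma_spread},
\[
\nul(A)=\operatorname{tr}P\leq n(L^{-1/2}+\sqrt\delta)^2.
\]
The left-hand side does not depend on $\delta$, so we may let $\delta\to0$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{Prop_counter}}\label{Sec_counter}

We combine the graphs of Lazebnik and Ustimenko~\cite{LU} with the dimension count for lifted codes of Guo, Kopparty and Sudan~\cite{GKS}.
For odd $\ell\geq3$ and a prime power $q$, the graph $D(\ell,q)$ of~\cite{LU} is a $q$-regular bipartite graph of girth at least $\ell+5$.
Its parts are two copies of $\FF_q^\ell$.
Vertices $u$ and $w$ are adjacent if and only if $u_r-w_r=u_{a(r)}w_{b(r)}$ for $r=2,\dots,\ell$, where $a(r),b(r)<r$ are certain fixed indices.

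Given $u$, each coordinate of a neighbour $w$ is an affine function of $w_1$.
So each row of the biadjacency matrix $M$ is the indicator of an affine line in $\FF_q^\ell$.
By regularity $\nu(M)=q^\ell$.
Fix $\ell$ with $\ell+5\geq g$, fix $c$ with $p^c>\ell$, and let $q=p^s$.

Call $a\in\{0,\dots,q-1\}^\ell$ \emph{gapped} if there are $c$ consecutive positions at which the base-$p$ digits of all of $a_1,\dots,a_\ell$ vanish.
We claim that the monomial $w^a$ then sums to zero over every affine line.
By Lucas' theorem, its restriction to a line with parameter $\tau$ is a linear combination of powers $\tau^{b_1+\dots+b_\ell}$, where each digit of $b_r$ is at most the corresponding digit of $a_r$.
The sum of $\tau^b$ over $\tau\in\FF_q$ vanishes unless $b$ is a positive multiple of $q-1$.

Multiplication by $p$ modulo $q-1$ shifts the $s$ digits cyclically.
Shift the $c$ zero positions to the top, and let $b_r'$ be the shifted numbers.
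Then $\sum_rb_r'\leq\ell(q/p^c-1)<q-1$.
So $q-1$ divides $\sum_rb_r$ only if all $b_r$ are zero, which proves the claim.

The monomials $w^a$ are linearly independent functions on $\FF_q^\ell$, and the gapped ones lie in the kernel of $M$.
The rank of $M$ is the same over $\FF_p$ and $\FF_q$, so it is at most the number of $a$ that are not gapped.
Considering $\lfloor s/c\rfloor$ disjoint windows of $c$ positions, we obtain
\[
\rk(M)\leq\big(1-p^{-c\ell}\big)^{\lfloor s/c\rfloor}q^\ell,
\]
which is at most $\eps\nu(M)$ for large $s$.\qed

\end{document}
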